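\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title{Quantitative Density under Abelian Toral Actions\\ without Linear Forms in Logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Z.~Wang's quantitative density theorem for abelian groups of toral automorphisms of maximal rank. It uses neither linear forms in logarithms nor entropy. The only inputs from number theory are Dirichlet's unit theorem, Kronecker's theorem on roots of unity and Liouville's inequality. The conclusion is somewhat stronger than the original one: a single group element makes the given set dense, and the exponent depends only on the dimension. The argument also yields Wang's theorems on single orbits and on measures of positive entropy.
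\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Background}

The subject begins with the following rigidity theorem on the circle.

\begin{theorem}{\rm(Furstenberg \cite{F67})}
The only infinite closed subset of $\T=\R/\Z$ invariant under both $\times2$ and $\times3$ is $\T$.
\end{theorem}

Berend \cite{B83} extended it to commuting endomorphisms of $\T^d$. Its analogue for measures of positive entropy is due to Rudolph \cite{R90} and Johnson \cite{J92} on the circle, and to Katok--Spatzier \cite{KS96} and Einsiedler--Lindenstrauss \cite{EL03} on tori. Bourgain, Lindenstrauss, Michel and Venkatesh \cite{BLMV09} made the one-dimensional results effective. For coprime multipliers $a,b$, Gayfulin and Moshchevitin \cite{GM23} later presented the effective density argument without entropy or measures. Their version uses the powers of $b$ modulo $a^n$ and a bound for linear forms in logarithms.

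Wang \cite{W11} proved effective results in higher dimension for the following groups. A toral automorphism is called {\it totally irreducible} if none of its positive powers preserves a non-trivial proper subtorus.

\begin{condition}\label{condG}
The group $G<SL_d(\Z)$ is abelian of rank at least $2$, has a totally irreducible element, and lies in no abelian subgroup of $SL_d(\Z)$ of larger rank.
\end{condition}

\begin{definition}
The {\bf logarithmic Mahler measure} of $g\in G$ is $m(g)=\sum_\zeta\max(0,\log|\zeta|)$, where $\zeta$ runs over the eigenvalues of $g$. We put $B_G(L)=\{g\in G: m(g)\le L\}$.
\end{definition}

\begin{theorem}\label{wang}{\rm(Wang \cite[Theorem 1.7]{W11})}
Under Condition \ref{condG} there are effective constants $C,c>0$, depending only on $G$, with the following property. Let $\epsilon\le c$ and $\alpha\ge C\frac{\log\log\log(1/\epsilon)}{\log\log(1/\epsilon)}$. If $E\subset\T^d$ is $\epsilon$-separated and $|E|\ge\epsilon^{-\alpha d}$, then $B_G(C\log\frac1\epsilon).E$ is $(\log\frac1\epsilon)^{-c\alpha}$-dense.
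\end{theorem}

The proof in \cite{W11} passes through a theorem on measures, develops an averaged notion of entropy adapted to the eigenspaces of $G$, and applies the Baker--W\"ustholz theorem \cite{BW93} twice. Our purpose is to show that none of this is needed.

\subsection{Statement of main results}

Condition \ref{condG} is assumed from now on. The constants $c_1,\dots,c_6$ below are positive and effective. The exponents $c_3,c_6$ depend only on $d$, and the others only on $G$. Our main result contains Theorem \ref{wang}.

\begin{theorem}\label{topo}
Let $\epsilon\le c_1$ and $\alpha\ge c_2(\log\log\frac1\epsilon)^{-1}$. If $E\subset\T^d$ is $\epsilon$-separated and $|E|\ge\epsilon^{-\alpha d}$, then there is $g\in B_G(4\log\frac1\epsilon)$ such that $g.E$ is $(\log\frac1\epsilon)^{-c_3\alpha}$-dense.
\end{theorem}

With little extra work we also obtain the two companion results \cite[Theorems 1.9 and 1.10]{W11}. Write $|\mu|$ for the mass of a measure and $\|f\|_{\dot H^w}^2=\sum_{\xi\in\Z^d}|\xi|^{2w}|\hat f(\xi)|^2$.

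\begin{theorem}\label{meas}
Let $\epsilon\le c_1$ and $c_2(\log\log\frac1\epsilon)^{-1}\le\delta\le\frac\alpha2$. Let $\mu$ be a Borel probability measure on $\T^d$ whose entropy satisfies $H_\mu(\mathcal P)\ge\alpha d\log\frac1\epsilon$ for every measurable partition $\mathcal P$ into sets of diameter at most $\epsilon$. Then some $\mu''$ in the convex hull of $B_G(4\log\frac1\epsilon).\mu$ dominates a measure $\mu'$ with $|\mu'|\ge\alpha-\delta$ and
$$\Big|\mu'(f)-|\mu'|\int_{\T^d}f\,\mathrm dx\Big|\le c_4\Big(\log\frac1\epsilon\Big)^{-c_3\delta}\|f\|_{\dot H^{\frac{d+1}2}}\qquad\text{for all }f\in\mathcal C^\infty(\T^d).$$
\end{theorem}

In \cite{W11} the exponent appears in the form $\delta/(2c_2)$. That form follows on enlarging $c_2$.

\begin{theorem}\label{orbit}
Let $Q\ge c_5$ be an integer. Suppose $x\in\T^d$ and $k$ satisfy one of the following:

(i) $k>1$ and $|x-\frac vq|\ge q^{-k}$ for all $v\in\Z^d$ and all integers $q\ge2$;

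(ii) $k=1$ and $x$ is a rational point of exact denominator $Q$.

\noindent Then $B_G\big((k+2)\log Q\big).x$ is $(\log\log\log Q)^{-c_6}$-dense.
\end{theorem}

\begin{remark}
Wang also expresses his constants through two arithmetic invariants of $G$ and gives an application to residue classes of ideals. We do not follow the dependence on $G$ in that detail.
\end{remark}

We keep the central device of \cite[\S\S5--6]{W11}, whose origins are in \cite{F67,B83,BLMV09}. If $h\in G$ has an eigenvalue $1+\Delta$ close to $1$, and $u\in G$ expands only the corresponding eigenspace, then the elements $u^nh^t$ are close to an arithmetic progression in $t$. Exponential sums along this progression cancel. The simplification comes from two observations.

First, no polynomial lower bound for $|\Delta|$ is required. A small $\Delta$ only forces a larger $n$. By Liouville's inequality this adds $O(m(h))$ to the Mahler measure, no more than the powers $h^t$ already cost.

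Second, in a complex eigenspace the cancellation fails in certain directions. Wang uses linear forms in logarithms to construct many rotated progressions, almost all of which avoid any given direction. We use two progressions for each complex eigenspace and one for each real one, so $d$ in all, and show that their exceptional sets are transversal. A set on which all $d$ progressions fail therefore meets few dyadic cubes, and a count of cubes ends the proof.

The remaining ingredients are known. The second moment argument that produces one dense image is that of Alon and Peres \cite{AP92}. Dong \cite{D17} applied it to abelian actions, for sets inside a single Lyapunov leaf and with no bound on the group element. The choice of a scale by telescoping occurs in \cite{BLMV09,W11}, and in counting form in \cite[Lemma 4]{GM23}. The passage from Theorem \ref{topo} to Theorem \ref{orbit} follows \cite{BLMV09} and \cite[\S7]{W11}.

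\subsection{Organization of the paper and notation}

In \S\ref{field} we diagonalize the action. The two observations above become the two lemmas of \S\ref{eigen}, and \S\ref{fourier} combines them into one proposition. The proof of Theorem \ref{topo} is complete at the end of \S\ref{dispersed}. Theorems \ref{orbit} and \ref{meas} are proved in \S\ref{single} and \S\ref{measures} respectively.

\begin{notation}\leavevmode
\begin{itemize}
\item Logarithms written $\log$ are in base $2$, and $e(\theta)=\exp(2\pi\mathrm i\theta)$.
\item Constants implied by $\lesssim$, $\asymp$, $O(\cdot)$ and by the words ``large'' and ``small'' are effective and depend only on $G$. Those implied by $O_d(\cdot)$ depend only on $d$. In particular, for large $A$ any constant factor is absorbed by $A^{O_d(1)}$.
\item $\Xi_A=\{\xi\in\Z^d:0<|\xi|\le A\}$.
\item We identify $\T^d$ with $[0,1)^d$ when convenient. $\cD_j$ is the partition of $[0,1)^d$ into half-open dyadic cubes of side $2^{-j}$.
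\end{itemize}
\end{notation}

\section{The number field behind the action}\label{field}

This section recalls standard facts; compare \cite[\S2]{W11}.

Fix a totally irreducible $\gamma\in G$. Every positive power of $\gamma$ has irreducible characteristic polynomial, hence distinct eigenvalues. So no quotient of two different eigenvalues of $\gamma$ is a root of unity. The algebra $K=\Q[\gamma]\subset M_d(\Q)$ is a field of degree $d$. As $\Q^d$ is a line over $K$, every rational matrix commuting with $\gamma$ lies in $K$. Thus $G$ consists of units of the order $\cO=K\cap M_d(\Z)$. Let $\Sigma$ be the set of the $d$ embeddings $K\to\C$.

We use three classical results (see \cite[Chapter 2]{BS66} for the first two).
\begin{itemize}
\item {\it Dirichlet's unit theorem.} The map $g\mapsto(\log|\sigma(g)|)_{\sigma\in\Sigma}$ has finite kernel on $\cO^\times$, and its image is a full lattice in $W=\{w\in\R^\Sigma:w_\sigma=w_{\bar\sigma},\ \sum_\sigma w_\sigma=0\}$.
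\item {\it Kronecker's theorem.} A non-zero algebraic integer that is not a root of unity has a conjugate of modulus greater than $1$.
\item {\it Liouville's inequality.} If $z\ne0$ is an algebraic integer of degree at most $n$ whose conjugates have modulus at most $X\ge1$, then $|z|\ge X^{-n}$. Indeed, its norm is a non-zero integer.
\end{itemize}

The abelian group $\cO^\times\cap SL_d(\Z)$ contains $G$ and has index at most $2$ in $\cO^\times$. By maximality of the rank, $G$ has finite index in $\cO^\times$. Its image is therefore a full lattice in $W$ and meets every non-empty open cone. So for each $\sigma$ we may fix $u_\sigma\in G$ with
\begin{equation}\label{expand}
|\sigma(u_\sigma)|>1,\qquad|\rho(u_\sigma)|<1\quad\text{for all }\rho\in\Sigma\setminus\{\sigma,\bar\sigma\}.
\end{equation}

Solving the eigenvector equation of $\gamma$ over $K$ and clearing denominators gives $\omega_1,\dots,\omega_d\in\cO$ such that the vectors $\sigma(\omega)=(\sigma(\omega_1),\dots,\sigma(\omega_d))$, $\sigma\in\Sigma$, form an eigenbasis of $\C^d$. Each $w\in K$ acts on $\sigma(\omega)$ by the scalar $\sigma(w)$. It follows that $m(gg')\le m(g)+m(g')$, $m(g^{-1})=m(g)$, $|\sigma(g)|\le2^{m(g)}$ and $\|g\|\lesssim2^{m(g)}$ for $g,g'\in G$.

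Write $x\in\R^d$ as $\sum_\sigma x_\sigma\sigma(\omega)$, so that $x_{\bar\sigma}=\overline{x_\sigma}$. Let $P_\sigma=P_{\bar\sigma}$ be the projection of $\R^d$ that keeps the coordinates $x_\sigma,x_{\bar\sigma}$ and annihilates the others. For $\xi\in\Z^d$ put $\tilde\xi=\sum_i\xi_i\omega_i\in\cO$. Then $\xi\cdot\sigma(\omega)=\sigma(\tilde\xi)$, whence
\begin{equation}\label{pairing}
\xi\cdot wP_\sigma x=\sum_{\rho\in\{\sigma,\bar\sigma\}}\rho(\tilde\xi w)\,x_\rho\qquad(w\in K).
\end{equation}
A non-zero $\xi$ is not orthogonal to a whole basis, so $\tilde\xi\ne0$. Since $|\sigma(\tilde\xi)|\lesssim|\xi|$, Liouville's inequality gives, for large $A$,
\begin{equation}\label{irr}
A^{-2d}\le|\sigma(\tilde\xi)|\le A^2\qquad(\xi\in\Xi_A,\ \sigma\in\Sigma).
\end{equation}

Fix also multiplicatively independent $\gamma_1,\gamma_2\in G$. All implied constants in this paper are computable from $\gamma,\gamma_1,\gamma_2,\omega$ and the $u_\sigma$, and these can be found by a finite search from generators of $G$.

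\section{Group action on the eigenspaces}\label{eigen}

\subsection{Arithmetic progressions of matrices}

The first lemma is where the rank assumption enters.

\begin{lemma}\label{progression}
Let $\sigma\in\Sigma$, let $s$ be a large integer and let $\Lambda\ge2^{s^8}$. There are $g_0,\dots,g_{s-1}\in G$ and a matrix $Z=wP_\sigma$, with $w\in K$ and $|\sigma(w)|\asymp\Lambda$, such that
$$m(g_t)\le2\log\Lambda+O(s^7),\qquad\|g_t-g_0-tZ\|\lesssim\Lambda/s\qquad(0\le t<s).$$
\end{lemma}

\begin{proof}
The principal natural logarithms of the $s^{12}$ numbers $\sigma(\gamma_1^{n_1}\gamma_2^{n_2})$, $0\le n_1,n_2<s^6$, lie in a rectangle of dimensions $O(s^6)\times2\pi$. Two of them are within $O(s^{-3})$ of each other. Taking the quotient, we get $h\in G\setminus\{1\}$ with $m(h)\lesssim s^6$ such that $\Delta=\sigma(h)-1$ satisfies $0<|\Delta|\lesssim s^{-3}$. The conjugates of $\Delta$ are bounded by $1+2^{m(h)}$, so $\log(1/|\Delta|)\lesssim s^6$ by Liouville's inequality.

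Let $u=u_\sigma$, let $n$ be the least positive integer with $|\sigma(u)^n\Delta|\ge\Lambda$, and put
$$g_t=u^nh^t,\qquad w=u^n(h-1).$$
Then $|\sigma(w)|\asymp\Lambda$. By (\ref{expand}), $m(u^n)\le2\log|\sigma(u)^n|\le2\log\Lambda+O(s^6)$, which gives the bound on $m(g_t)$.

The matrix $g_t-g_0-tZ$ is diagonal in the eigenbasis. Its entries at $\sigma$ and $\bar\sigma$ have modulus
$$|\sigma(u)|^n\,\big|(1+\Delta)^t-1-t\Delta\big|\le|\sigma(u)|^ns^2|\Delta|^2\lesssim\Lambda/s.$$
At any other $\rho$ the entry is $\rho(u)^n(\rho(h)^t-1)$, of modulus at most $2^{O(s^7)}\le\Lambda/s$.
\end{proof}

\subsection{Transversal directions}

The second lemma is where total irreducibility enters. If $K$ is totally real, it reduces to (\ref{irr}).

\begin{lemma}\label{transversal}
For large $A$ there are elements $b_\sigma\in G$, $\sigma\in\Sigma$, with $2^{m(b_\sigma)}\le A^{O_d(1)}$ and the following property. For every choice of $\xi_\sigma\in\Xi_A$, $\sigma\in\Sigma$, the linear map
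$$\Phi:\R^d\to\R^\Sigma,\qquad\Phi(x)=(\xi_\sigma\cdot b_\sigma P_\sigma x)_{\sigma\in\Sigma}$$
is invertible, and $\|\Phi\|,\|\Phi^{-1}\|\le A^{O_d(1)}$.
\end{lemma}

\begin{proof}
For real $\sigma$ take $b_\sigma=1$. Consider a pair $\sigma\ne\bar\sigma$. The unit $\sigma(\gamma)/\bar\sigma(\gamma)$ is not a root of unity. By Kronecker's theorem there is $\tau\in\mathrm{Gal}(\overline\Q/\Q)$ such that $\rho=\tau\circ\sigma$ and $\rho'=\tau\circ\bar\sigma$ satisfy $|\rho(\gamma)|>|\rho'(\gamma)|$. In particular $\rho'\notin\{\rho,\bar\rho\}$. Let $b$ be the first positive power of $u_\rho$ with $|\rho(b)|>A^{4d+4}$. By (\ref{expand}), $|\rho'(b)|<1$ and $2^{m(b)}\le A^{8d+10}$. Take $b_\sigma=1$ and $b_{\bar\sigma}=b$.

By (\ref{pairing}), the matrix of $\Phi$ in the coordinates $x_\sigma$ is block diagonal. Its entries are algebraic integers in the Galois closure of $K$, all of whose conjugates are at most $A^{O_d(1)}$ in modulus. By Liouville's inequality and Cramer's rule, it suffices to show that no block is singular.

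The block of a real $\sigma$ is $\sigma(\tilde\xi_\sigma)\ne0$. For a pair as above write $p=\tilde\xi_\sigma$ and $q=\tilde\xi_{\bar\sigma}$. The block has determinant $\sigma(p)\bar\sigma(qb)-\bar\sigma(p)\sigma(qb)$, which $\tau$ sends to
$$\rho(p)\rho'(q)\rho'(b)-\rho'(p)\rho(q)\rho(b).$$
By (\ref{irr}), the first term has modulus less than $A^4$ and the second has modulus greater than $A^4$. So the determinant is not zero.
\end{proof}

\section{Fourier coefficients}\label{fourier}

For a finite measure $\nu$ on $\T^d$ put $\hat\nu(\xi)=\int e(\xi\cdot x)\,\mathrm d\nu(x)$ and define the seminorm
$$\|\nu\|_*=\Big(\sum_{\xi\in\Z^d\setminus\{0\}}|\xi|^{-d-1}|\hat\nu(\xi)|^2\Big)^{1/2}.$$
Expanding a smooth $f$ in its Fourier series and applying the Cauchy--Schwarz inequality gives
\begin{equation}\label{sobolev}
\Big|\nu(f)-|\nu|\int f\,\mathrm dx\Big|\le\|\nu\|_*\,\|f\|_{\dot H^{\frac{d+1}2}}.
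\end{equation}

The next proposition provides $d$ averages over $G$. Each of them equidistributes any measure on a small cube that is not concentrated on translates of an exceptional set, and the $d$ exceptional sets are transversal. Translates are taken in $\R^d$.

\begin{proposition}\label{key}
There is an effective $\kappa=\kappa(d)\ge1$ for which the following holds. Let $A$ be large, and let $T,j$ be integers with $2^T\ge A^\kappa$ and $j\ge2^{25T}$. Put $s=2^{3T}$. Then for each $\sigma\in\Sigma$ there are elements $a_{\sigma,0},\dots,a_{\sigma,s-1}\in B_G(3j)$ and a closed set $S_\sigma=-S_\sigma\subset\R^d$ containing $0$, such that for every $D\in\cD_j$:

(1). If $\nu$ is a measure on $D$ with $|\nu|\le1$ and $\nu(x+S_\sigma)\le A^{-1}$ for $\nu$-a.e.\ $x$, then
$$\frac1s\sum_{t=0}^{s-1}\|a_{\sigma,t}.\nu\|_*^2\lesssim A^{-1}.$$

(2). For any $I\subset\Sigma$ and any points $p_\sigma\in\R^d$, the set $D\cap\bigcap_{\sigma\in I}(p_\sigma+S_\sigma)$ meets at most $A^\kappa2^{(d-|I|)T}$ cubes of $\cD_{j+T}$.
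\end{proposition}

\begin{proof}
Put $\Lambda=2^{j-T}$, so that $\Lambda\ge2^{s^8}$. Let $g_{\sigma,t}$ and $Z_\sigma$ be given by Lemma \ref{progression}, with the same choice for $\sigma$ and $\bar\sigma$. Let $b_\sigma$ be given by Lemma \ref{transversal}. Define
$$a_{\sigma,t}=b_\sigma g_{\sigma,t},\qquad\ell_{\sigma,\xi}(v)=\xi\cdot b_\sigma Z_\sigma v,\qquad S_\sigma=\bigcup_{\xi\in\Xi_A}\big\{v\in\R^d:|\ell_{\sigma,\xi}(v)|\le2^{-2T}\big\}.$$
Then $m(a_{\sigma,t})\le O_d(\log A)+2j+O(s^7)\le3j$.

(1). Let $\xi\in\Xi_A$ and $v\in D-D$. We have $\Lambda|v|\lesssim2^{-T}\le A^{-\kappa}$ and $|\xi|\,\|b_\sigma\|\le A^{O_d(1)}$. So if $\kappa$ is big enough in terms of $d$, Lemma \ref{progression} gives
$$|\ell_{\sigma,\xi}(v)|\le\frac12,\qquad\big|\xi\cdot a_{\sigma,t}v-\xi\cdot a_{\sigma,0}v-t\,\ell_{\sigma,\xi}(v)\big|\le\frac1s.$$
Recall that $|\sum_{t=0}^{s-1}e(t\theta)|\le1/(2|\theta|)$ for $0<|\theta|\le\frac12$. Hence, if $v\notin S_\sigma$,
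$$\Big|\frac1s\sum_{t=0}^{s-1}e(\xi\cdot a_{\sigma,t}v)\Big|\le\frac{2^{2T}}{2s}+\frac{2\pi}s\lesssim A^{-1}.$$
The pairs $(x,y)$ with $x-y\in S_\sigma$ have $\nu\times\nu$-measure at most $A^{-1}$. Therefore
$$\frac1s\sum_{t=0}^{s-1}|\widehat{a_{\sigma,t}.\nu}(\xi)|^2=\iint\frac1s\sum_{t=0}^{s-1}e\big(\xi\cdot a_{\sigma,t}(x-y)\big)\,\mathrm d\nu(x)\,\mathrm d\nu(y)\lesssim A^{-1}.$$
Multiply by $|\xi|^{-d-1}$ and sum over $\Xi_A$. The remaining frequencies contribute at most $\sum_{|\xi|>A}|\xi|^{-d-1}\lesssim A^{-1}$.

(2). The set in question is the union, over the $A^{O_d(1)}$ choices of $(\xi_\sigma)\in\Xi_A^\Sigma$, of the sets
$$U=\big\{x\in D:|\ell_{\sigma,\xi_\sigma}(x-p_\sigma)|\le2^{-2T}\text{ for all }\sigma\in I\big\}.$$
Fix one choice, and let $\Psi=(\ell_{\sigma,\xi_\sigma})_{\sigma\in\Sigma}:\R^d\to\R^\Sigma$. Then $\Psi=\Phi Z$, where $\Phi$ is as in Lemma \ref{transversal} and $Z$ is the sum of the distinct matrices $Z_\sigma$. The matrix $Z$ is diagonal in the eigenbasis, with entries of modulus $\asymp\Lambda$. So $\|\Psi\|\le A^{O_d(1)}\Lambda$ and $\|\Psi^{-1}\|\le A^{O_d(1)}\Lambda^{-1}$.

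Thus $\Psi(U)$ has diameter at most $A^{O_d(1)}2^{-T}$, and each of its coordinates indexed by $I$ stays in an interval of length $2\cdot2^{-2T}$. It can be covered by $A^{O_d(1)}2^{(d-|I|)T}$ cubes of side $2^{-2T}$. The preimage of such a cube has diameter at most $A^{O_d(1)}2^{-j-T}$, so it meets at most $A^{O_d(1)}$ cubes of $\cD_{j+T}$. This proves (2) for $\kappa$ big enough in terms of $d$.
\end{proof}

\section{Topological results}

\subsection{Density of the image of a dispersed set}\label{dispersed}

For small $\epsilon$ put
\begin{equation}\label{MT}
M=\Big\lceil\log\frac{\sqrt d}\epsilon\Big\rceil,\qquad T=\Big\lfloor\frac{\log M}{50}\Big\rfloor.
\end{equation}
Two points in one cube of $\cD_M$ are at distance less than $\epsilon$. Moreover $3M\le4\log\frac1\epsilon$ and $T\ge\frac1{100}\log\log\frac1\epsilon$. We first choose a scale.

\begin{lemma}\label{scale}
Let $(H_j)_{j\ge0}$ be a non-decreasing sequence with $0\le H_j\le dj$ and $H_M\ge\alpha d\log\frac1\epsilon$. Then $\alpha\le2$, and there is an integer $j\in[2^{25T},M]$ with $H_{j+T}-H_j\ge\alpha dT-1$.
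\end{lemma}

\begin{proof}
The first claim follows from $H_M\le dM$. Let $j_0=\lceil\sqrt M\rceil\ge2^{25T}$, and consider the integers $j\in[j_0,M)$ congruent to $j_0$ modulo $T$. There are at most $M/T$ of them, and their increments $H_{j+T}-H_j$ add up to at least $H_M-H_{j_0}\ge\alpha dM-O(\sqrt M)$. So one increment is at least $\alpha dT-O(T/\sqrt M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{topo}]
Let $2^{H_j}$ be the number of cubes of $\cD_j$ that meet $E$, so that $2^{H_M}=|E|$. Lemma \ref{scale} gives $j\in[2^{25T},M]$ and $D\in\cD_j$ such that $E\cap D$ meets at least $2^{\alpha dT-1}$ cubes of $\cD_{j+T}$. Put $A=2^{\alpha T/(2\kappa)}$. Then $A^\kappa\le2^T$, and $A$ is large if $c_2$ is. So Proposition \ref{key} applies.

For each $\sigma$ choose a maximal set $F_\sigma\subset E\cap D$ in which no two distinct points differ by an element of $S_\sigma$. By maximality,
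$$E\cap D\subset\bigcap_{\sigma\in\Sigma}(F_\sigma+S_\sigma).$$
If every $F_\sigma$ had fewer than $A$ points, Proposition \ref{key}(2) with $I=\Sigma$ would give
$$\tfrac12A^{2\kappa d}=2^{\alpha dT-1}\le A^{d+\kappa},$$
which is false. So $|F_\sigma|\ge A$ for some $\sigma$. The uniform probability measure $\nu$ on this $F_\sigma$ satisfies the hypothesis of Proposition \ref{key}(1). Hence there is $g\in B_G(3j)\subset B_G(4\log\frac1\epsilon)$ with $\|g.\nu\|_*\lesssim A^{-1/2}$.

Suppose that $g.E$ misses an open ball of radius $r=A^{-1/(4d)}$. Rescaling a fixed bump function gives a smooth $f$ supported in this ball, with $\int f\,\mathrm dx=1$ and $\|f\|_{\dot H^{\frac{d+1}2}}\le\|f\|_{\dot H^d}\lesssim r^{-3d/2}=A^{3/8}$. Then (\ref{sobolev}), applied to $g.\nu$, gives $1\lesssim A^{-1/8}$, which is false for large $A$. So $g.E$ is $r$-dense. Finally, $r\le(\log\frac1\epsilon)^{-c_3\alpha}$ with $c_3=1/(800d\kappa)$.
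\end{proof}

\subsection{Density of the orbit of a point}\label{single}

We find two close points in the orbit and spread their difference into a separated set.

\begin{proof}[Proof of Theorem \ref{orbit}]
Put $L=\log Q$ and lift $x$ to $\R^d$. By the pigeonhole principle there are integers $0\le i<i'\le\sqrt L$ and $p\in\Z^d$ such that, with $w=\gamma^{i'}-\gamma^i$, the vector $y=wx-p$ satisfies $|y|\lesssim L^{-1/(2d)}$. The integer matrix $w$ is a non-zero element of $K$, hence invertible. Both $q=|\det w|$ and $\|w^{-1}\|$ are at most $2^{O(\sqrt L)}$, and
$$w^{-1}y=x-w^{-1}p,\qquad w^{-1}p\in q^{-1}\Z^d.$$
In case (i) this gives $|w^{-1}y|\ge(2q)^{-k}$, so $\log(1/|y|)\lesssim k\sqrt L$. In case (ii) it gives $y\ne0$, because $q<Q$, and so $|y|\ge1/Q$. In both cases $2\log(1/|y|)\le(k+1)L$ for large $Q$.

Choose $\sigma$ with $|y_\sigma|$ maximal. Apply Lemma \ref{progression} with $s=\lfloor(\log L)^{1/9}\rfloor$ and $\Lambda=s^{-2}|y|^{-1}\ge2^{s^8}$. We obtain
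$$g_ty=g_0y+tZy+O(s^{-3}),\qquad|Zy|\asymp s^{-2}.$$
The distances between the $s$ vectors $g_ty$ are thus $\gtrsim s^{-2}$ and $\lesssim s^{-1}$. So their images in $\T^d$ are $4\epsilon$-separated, where $\epsilon=s^{-3}$. These images lie in $X-X$, where
$$X=\{g_t\gamma^i.x,\ g_t\gamma^{i'}.x:0\le t<s\}\subset B_G\big((k+1)L+O(\sqrt L)\big).x.$$

Let $E$ be a maximal $\epsilon$-separated subset of $X$. Every point of $X-X$ is at distance less than $2\epsilon$ from $E-E$. Hence $|E|^2\ge s$, that is, $|E|\ge\epsilon^{-1/6}$. Theorem \ref{topo} with $\alpha=1/(6d)$ gives $g\in B_G(12\log s)$ such that $g.E$ is $(3\log s)^{-c_3/(6d)}$-dense. For large $Q$ we have $g.E\subset B_G((k+2)L).x$ and $3\log s\ge(\log\log\log Q)^{1/2}$. So we may take $c_6=c_3/(12d)$.
\end{proof}

\section{Measure-theoretical results}\label{measures}

The argument of \S\ref{dispersed} carries over, with entropy in place of the count of cubes.

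\begin{proof}[Proof of Theorem \ref{meas}]
Take $M,T$ as in (\ref{MT}). Lemma \ref{scale}, applied to $H_j=H_\mu(\cD_j)$, gives $\delta\le1$ and $j\in[2^{25T},M]$ with
$$H_\mu(\cD_{j+T}\,|\,\cD_j)\ge\alpha dT-1.$$
Put $A=2^{\delta T/(2\kappa)}$. Then $A^\kappa\le2^T$, and $A$ is large if $c_2$ is. So Proposition \ref{key} applies.

Fix $\sigma\in\Sigma$ and $D\in\cD_j$. As long as some translate of $S_\sigma$ meets what is left of $D$ in a set of measure greater than $\mu(D)/A$, remove that translate. This stops after fewer than $A$ steps. Let $Y_\sigma$ be the union, over all $D$, of what is left. Whenever $\mu(D)>0$, the measure $\nu_{D,\sigma}=\mu(D)^{-1}\mu|_{D\cap Y_\sigma}$ satisfies the hypothesis of Proposition \ref{key}(1).

We show that some $Y_\sigma$ has large measure. Give each point $x$ one label for each $\sigma$: the label is $0$ if $x\in Y_\sigma$, and otherwise it is the number of the step at which $x$ was removed. The labels define a partition $\mathcal R$ with at most $(2A)^d$ atoms. By Proposition \ref{key}(2), the atom of $\cD_j\vee\mathcal R$ containing $x$ meets at most $A^\kappa2^{N(x)T}$ cubes of $\cD_{j+T}$, where $N(x)=|\{\sigma:x\in Y_\sigma\}|$. Therefore
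$$\alpha dT-1\le H_\mu(\mathcal R)+H_\mu(\cD_{j+T}\,|\,\cD_j\vee\mathcal R)\le d\log(2A)+\kappa\log A+T\sum_{\sigma\in\Sigma}\mu(Y_\sigma).$$
For large $A$ we have $1+d\log(2A)+\kappa\log A\le2\kappa d\log A=\delta dT$. So $\mu(Y_\sigma)\ge\alpha-\delta$ for some $\sigma$.

For this $\sigma$ put
$$\mu'=\frac1s\sum_{t=0}^{s-1}a_{\sigma,t}.(\mu|_{Y_\sigma}),\qquad\mu''=\frac1s\sum_{t=0}^{s-1}a_{\sigma,t}.\mu.$$
Then $\mu'\le\mu''$, $|\mu'|\ge\alpha-\delta$, and $\mu''$ lies in the convex hull of $B_G(4\log\frac1\epsilon).\mu$. The triangle inequality, the Cauchy--Schwarz inequality and Proposition \ref{key}(1) give
$$\|\mu'\|_*\le\sum_{\mu(D)>0}\mu(D)\Big(\frac1s\sum_{t=0}^{s-1}\|a_{\sigma,t}.\nu_{D,\sigma}\|_*^2\Big)^{1/2}\lesssim A^{-1/2}\le\Big(\log\frac1\epsilon\Big)^{-c_3\delta}.$$
The theorem now follows from (\ref{sobolev}).
\end{proof}

\end{document}
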